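\documentclass[12pt]{article}
\usepackage{latexsym, amssymb, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pf}{\noindent{\sl Proof: }}
\newcommand{\done}{\hfill$\Box$\vskip 6pt}
\begin{document}
\title{\textbf{The Gonality of Projective Curves\\ with Few Moduli}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A smooth nondegenerate complex curve $C\subseteq\PP^r$ of degree $d$ and genus $g$ has two natural sources of pencils. Brill-Noether theory provides a pencil of degree $[(g+3)/2]$, and projection from a $(2r-2)$-secant $(r-2)$-plane provides one of degree $d-2r+2$. Following Farkas [Fa], we call
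$$\gamma(d,g):=\min\bigl(d-2r+2,\ [(g+3)/2]\bigr)$$
the {\sl expected gonality}. When $\rho=\rho(g,r,d)=g-(r+1)(g-d+r)$ is negative, a curve of expected gonality shows that the locus $\mathcal M^r_{g,d}$ of curves with a $\mathfrak g^r_d$ lies in no gonality stratum $\mathcal M^1_{g,k}$ with $k<\gamma(d,g)$.

We look for such curves in {\sl regular} components of the Hilbert scheme $\Hilb_{d,g,r}$, that is, components whose general point is a smooth irreducible nondegenerate curve with $H^1(N_C)=0$. A regular component has dimension
$$\chi(d,g):=(r+1)d-(r-3)(g-1)=3g-3+\rho+\dim PGL_{r+1},$$
so for $g\geq 2$ it can exist only if $\rho\geq -3g+3$. The main theorem of [Fa] produces regular components of expected gonality for $r=3$ and $\rho\geq -2g+O(1)$, under some arithmetic conditions on $d$ and $g$. We prove the following.

\begin{thm}
Let $r\geq 3$ and $\epsilon>0$. There is a constant $c=c(r,\epsilon)$ such that the following hold whenever $\rho<0$.
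\begin{itemize}
\item[(a)] If $r\in\{4,5,6\}$ and $\rho\geq -3g+c$, then $\Hilb_{d,g,r}$ has a regular component whose general curve has gonality $\gamma(d,g)$.
\item[(b)] For every $r\geq 3$ the same conclusion holds if $\rho\geq -(3-\epsilon)g+c$.
\item[(c)] If $r\geq 7$ and $\rho\geq -3g+c$, then $\Hilb_{d,g,r}$ has a regular component whose general curve has gonality at least $(1/2-\epsilon)g$.
\end{itemize}
\end{thm}

The range in (a) is optimal up to the additive constant, and the coefficient $3$ in (b) is optimal for every $r$. For $r=3$, part (b) replaces the condition $g<4d-31$ of [Fa] by $g\leq Kd$, for any fixed $K$ and large $d$. I expect (a) to hold for all $r\geq4$, but for $r\geq 7$ I can only prove (b) and (c). The constants are not explicit, so the theorem does not recover the cases of small degree in [Fa].

As an application we describe the special linear series on certain components of Brill-Noether loci. These include components of bounded dimension in arbitrarily large genus.

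\begin{thm}
Let $r\in\{4,5,6\}$ and $\epsilon>0$. There is a constant $c$ such that, if $\rho\geq -3g+c$ and $g\geq(2+\epsilon)d$, then $\mathcal M^r_{g,d}$ has a component of dimension $3g-3+\rho$ whose general curve has a unique $\mathfrak g^r_d$. This series is very ample. The curve has gonality $d-2r+2$, and its pencils of that degree are the projections from its finitely many $(2r-2)$-secant $(r-2)$-planes.
\end{thm}

Earlier computations of gonality mostly place the curve on a surface. This is done for $K3$ sections in [Fa] and [AHK], for general arithmetically Cohen-Macaulay space curves in [HS], and for complete intersections in [HLU]. A $K3$ section moves in a $g$-dimensional linear system, so it cannot have $H^1(N_C)=0$ once $\chi(d,g)<g$.

Regular components, with no information on the gonality, were constructed by Sernesi [Se], by Pareschi [Pa] for $r=3$ and $g$ up to a constant times $d^{3/2}$, and by Lopez [Lo] for $\rho\geq-(2-\frac{6}{r+3})g+O_r(1)$; see also [Ba]. Pflueger [Pf] found families of $\mathfrak g^r_d$'s of the expected dimension for $\rho\geq -C_rg+o(g)$, where $C_r\to3$ as $r\to\infty$ and $C_r=3$ if $r\equiv 3 \bmod 4$. His method does not show that these series are very ample.

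Our proof uses no surface. In Section 3 we show that, on a smoothing of a long chain of curves, semistable bundles of slope somewhat less than $g$ have boundedly many sections. The argument is modelled on limit linear series [EH] and on specialization to graphs [Bak], and it uses the uniform Mordell-Lang theorem [GGK]. In Section 4 we construct such chains in $\PP^r$ with a bounded number of moduli. In Section 5 we apply the bound to the normal bundle of the graph of a pencil and find that pencils of low degree are projections. The passage from a large $H^1$ to a variety swept out by the curves is in the spirit of [LRT]. Finally we attach chords to reach the exact gonality. That step adapts ideas of Fulton-Harris-Lazarsfeld [FHL] and Aprodu [Ap].

\section{Nodal curves in $\PP^r$}

By a {\sl curve in $\PP^r$} we mean a connected nodal curve $X$ with smooth components $X_v$, together with an unramified map to $\PP^r$. We write $N_X$ and $N_v$ for the normal bundles of $X$ and $X_v$. We call $X$ {\sl regular} if it is smooth and $H^1(N_X)=0$. A {\sl smoothing} of $X$ is a deformation over $\mathbb C[[t]]$ with regular total space and smooth generic fibre.

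A {\sl direction} on a smooth curve $C$ is a pair $(p,u)$, where $p\in C$ and $u$ is a line in the fibre $N_{C,p}$. A node of $X$ determines a direction on each of its two branches. The bundle $N_X|_{X_v}$ is obtained from $N_v$ by allowing simple poles in these directions, and there are exact sequences (cf. [HH], [GHS])
$$0\to N'_X\to N_X\to\bigoplus_pT^1_p\to0,\qquad
0\to N'_X\to\bigoplus_vN_v\to\bigoplus_pN_{v,p}/u\to0.$$
Here $p$ runs over the nodes, and $N_{v,p}/u$ may be computed on either branch. A node joining $X_v$ and $X_{v'}$ gives a map $T^1_p\to\bigoplus H^1(N_v)$. Its dual is the linear form $(\psi_v)\mapsto\psi_v(u)+\psi_{v'}(u')$ on $\bigoplus H^0(K_{X_v}\otimes N_v^\vee)$, for suitable generators $u,u'$ of the two directions. Consider the following conditions.
\begin{itemize}
\item[(S1)] The components can be ordered so that each map $H^0(N_v)\to\bigoplus N_{v,p}/u$ is onto, the sum being over the nodes joining $X_v$ to earlier components.
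\item[(S2)] If $(\psi_v)$ is annihilated by all nodes with at most one exception, then it is zero.
\end{itemize}
Condition (S1) gives $H^1(N'_X)=\bigoplus H^1(N_v)$. Then (S2) shows that $H^1(N_X)=0$ and that a general section of $N_X$ is nonzero in every $T^1_p$. Thus $X$ has a smoothing, and its general deformation is regular.

In particular we may attach to a regular nondegenerate curve either a general line through a general point, or a general chord, and then deform to a regular curve. A line adds $(1,0,r+1)$ to $(d,g,\chi)$, and a chord adds $(1,1,4)$.

\vskip4pt
\noindent\textbf{Definition:} A smooth curve $C$ in $\PP^r$ satisfies $A(z)$ if $H^1(N_C(-Z))=0$ for all effective divisors $Z$ of degree $\leq z$. This is an open condition.

\begin{prop}\label{lines}
Attach at least $rz$ general lines to a regular curve $C$. Then the general deformation of the union satisfies $A(z)$.

The general deformation of a curve satisfying $A(2r-1)$ is embedded. For $0\leq e\leq 2r-1$, its $e$-secant $(r-2)$-planes form a family of dimension at most $2r-2-e$. In particular it has no $(2r-1)$-secant $(r-2)$-plane.
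\end{prop}
\pf The pairs $(Z,[\psi])$ with $\deg Z=z$ and $0\neq\psi\in H^0(K_C\otimes N_C^\vee(Z))$ form a variety of dimension at most $z+(r-1)z-1$. Each condition $\psi(u)=0$ at a general direction lowers the dimension. Hence the union $X$ has $H^1(N_X|_C(-Z))=0$ for every $Z$.

In a smoothing of $X$ the lines can be contracted. So an effective divisor of degree $z$ on the geometric generic fibre specializes to the pull-back $\widetilde Z$ of some $Z$. On a line attached at $p$, the bundle $N_X(-p)$ has no $H^1$. Therefore $H^1(N_X(-\widetilde Z))=0$, and the first claim follows by semicontinuity.

Under $A(2)$, the map sending a curve with two distinct marked points to their images in $\PP^r\times\PP^r$ is smooth. The diagonal has codimension $r>2$, so the general curve is embedded. Under $A(e)$, the map $(C,Z)\mapsto Z$ to the Hilbert scheme of curvilinear subschemes of $\PP^r$ of length $e$ is smooth. Lying in a given $(r-2)$-plane imposes $2e$ conditions on $Z$. This gives the bound $e+(2r-2)-2e$.\done

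\noindent\textbf{Definition:} Let $r\geq4$. A smooth curve $C\subseteq\PP^r$ is {\sl $k$-tight} if the Hilbert scheme is smooth of dimension $(r-2)k$ at $[C]$, and no nonzero section of $N_C$ vanishes at $k$ general points. This is also an open condition.

\begin{prop}\label{tight}
(i) If $C$ is $k$-tight and $(p_i,u_i)$ are $k$ general directions, then $H^0(N_C)\to\bigoplus N_{C,p_i}/u_i$ is an isomorphism.

(ii) For every $\chi_0$ there is $k_0$ with the following property. Let $C$ be a regular nondegenerate curve with $\chi(N_C)\leq\chi_0$. If $k\geq k_0$ and $\gcd(4,r+1)$ divides $(r-2)k$, then there is a regular $k$-tight curve of genus $\geq g(C)$.

(iii) There are arbitrarily large $k'$, with $(r-2)k'$ divisible by $\gcd(4,r+1)$, for which there exist $k$ and a nondegenerate $k$-tight curve $Y$ with $h^1(N_Y)=k+k'$.
\end{prop}
\pf (i) Let $h(j)=h^0(N_C(-p_1-\dots-p_j))$. The difference $h(j)-h(j+1)$ is the rank of the sheaf generated by these sections, so $h$ is convex. Hence $h(j)\leq(r-2)(k-j)$. The cokernel $Q$ of $H^0(N_C)\to\bigoplus_{i\leq k} N_{C,p_i}$ has dimension $k$. Any $j$ of the summands span in $Q$ a subspace of dimension $(r-1)j-h(k-j)\geq j$. By Rado's theorem [Ra], this is exactly the condition for choosing one vector in each summand so as to obtain a basis of $Q$.

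(ii) Note that $\gcd(4,r+1)$ divides $\chi(N)$ for every curve. Attaching a bounded number of lines and chords, we get an embedded regular curve $C'$ with $\chi(N_{C'})$ bounded and congruent to $(r-2)k$ modulo $r+1$. Write $(r-2)k=\chi(N_{C'})+(r+1)e$. Let $X$ be the union of $C'$ and a general rational curve $R$ of degree $e$ meeting it at one point $p$. It satisfies (S1) and (S2), and $\chi(N_X)=(r-2)k$.

The bundle $N_R$ is balanced [Sa] and $N_X|_R\subseteq N_R(p)$. So a section of $N_X$ vanishing at $[(r+1)e/(r-1)]+3$ points of $R$ vanishes on $R$. It is then a section of $N_{C'}$, and $\chi(N_{C'})$ further general points force it to be zero. For large $k$ we have used at most $k$ points.

(iii) Let $Y$ be a smooth complete intersection of $r-1$ hypersurfaces of degree $a$, where $r!(r-2)$ divides $a$. The Hilbert scheme is smooth at $[Y]$ and $N_Y=\OO_Y(a)^{r-1}$. The number $h^0(\OO_Y(a))=\binom{a+r}{r}-(r-1)$ is divisible by $r-2$. Thus $Y$ is $k$-tight with $k=\frac{r-1}{r-2}h^0(\OO_Y(a))$. Put $k'=h^1(N_Y)-k$. Then $(r-2)k'=(r-3)h^1(N_Y)-\chi(N_Y)$, which gives the divisibility. Since $g(Y)/\deg Y\to\infty$ with $a$, we have $\chi(N_Y)\to-\infty$ and $k'\to\infty$.\done

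\section{Special vector bundles on chains of curves}

\noindent\textbf{Definition:} Let $s,\mu$ be integers. A smooth curve satisfies $B(s,\mu)$ if $h^0(E)\leq s\rk E$ for every semistable bundle $E$ of rank $\leq r$ and slope $\leq\mu$.
\vskip4pt

Let $\mu_{\max}$ and $\mu_{\min}$ denote the extreme Harder-Narasimhan slopes. Filtering and twisting down, we see that $B(s,\mu)$ implies, for all integers $j\geq 0$,
\begin{equation}\label{twist}
h^0(E)\leq(s+j)\rk E\qquad\mbox{if }\rk E\leq r\mbox{ and }\mu_{\max}(E)\leq\mu+j.
\end{equation}

In this section $\mathcal X$ is a family of curves of genus $g$ over $\mathbb C[[t]]$ with smooth generic fibre. Its special fibre $X$ is nodal with $\delta$ nodes. The components $X_v$ are smooth of genus $g_v$ and contain $k_v$ nodes. We make finite base changes when necessary.

\begin{prop}\label{model}
Let $E$ be a semistable bundle on the geometric generic fibre, and let $b_v$ be integers with $\sum b_v\geq\mu(E)+\delta$. Then $E$ has a flat extension $\mathcal E$, torsion-free on $X$, such that the bundles $E_v=(\mathcal E|_{X_v})/\mbox{torsion}$ satisfy $\mu_{\max}(E_v)\leq b_v$.

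Consequently, if one component of $X$ satisfies $B(s,\mu)$, then the geometric generic fibre satisfies $B(s,\mu-2\delta)$.
\end{prop}
\pf Choose a line bundle $\mathcal L$ on $\mathcal X$ of degree $g_v-1+k_v-b_v$ on $X_v$. Then $\chi(E\otimes\mathcal L)\leq0$. By Langton's theorem [HL, Theorem 2.B.1], $E\otimes \mathcal L$ has a flat extension $\mathcal E\otimes\mathcal L$ whose special fibre is semistable for a chosen polarization. All subsheaves of this special fibre have $\chi\leq0$. If $F\subseteq E_v$ and $\Gamma_v\subseteq X_v$ is the divisor of nodes, then $F\otimes\mathcal L(-\Gamma_v)$ is such a subsheaf. Hence $\mu(F)\leq b_v$.

For the last claim take $b_v=\mu$ on the given component and $b_v=-1$ on the others, and use $h^0(E)\leq\sum h^0(E_v)$.\done

The condition $B(s,\mu)$ is constructible, so the case $\delta=0$ shows that it is open. Attaching a line and deforming preserves it, since the line can be contracted. Attaching a chord lowers $\mu$ by at most $4$.

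Call points $p_1,\dots,p_k$ of a smooth curve $T$ {\sl independent} if no nonzero divisor of degree $0$ supported on them has its class in a proper abelian subvariety of $\Pic^0(T)$. (For rational $T$ this is no condition.) Very general points are independent, because $T$ generates its Jacobian.

\begin{prop}\label{bad}
Let $p_1,\dots,p_k$ be independent points on a curve $T$ of genus $h$. Let $E$ be a bundle of rank $\leq r$ with $\mu_{\max}(E)\leq h-r$. Then the number of $a\in\mathbb Z^k$ with $\sum a_i\geq0$ and $H^0(E(-\sum a_ip_i))\neq0$ is bounded in terms of $h$, $k$ and $r$.
\end{prop}
\pf We may assume $h\geq r$. Passing to the Harder-Narasimhan factors and twisting them up, we may also assume that $E$ is semistable of slope in $(h-r-1,h-r]$. We first show that
$$\Theta=\{\xi\in\Pic^0(T):H^0(E\otimes\xi)\neq0\}$$
is a proper subset of $\Pic^0(T)$.

Suppose not. Let $F_\xi\subseteq E$ be the subbundle such that $F_\xi\otimes\xi$ is generically generated by $H^0(E\otimes\xi)$. For general $\xi$ of degree $j\geq0$, its rank lies in $[1,r]$ and is nondecreasing in $j$. So the ranks in degrees $j$ and $j+1$ agree for some $j\leq r-1$. For general $\xi$ of this degree $j$ and general points $p,q$ we get $F_\xi=F_{\xi(p)}=F_{\xi(p-q)}$. Iterating, we see that $F=F_\xi$ does not depend on the general $\xi$.

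The pair $(\xi(p),p)$ is general, so $F\otimes\xi(p)$ is generated at $p$. Thus $h^1(F\otimes\xi)=h^1(F\otimes\xi(p))$. In other words, all sections of $K_T\otimes F^\vee\otimes\xi^{-1}$ vanish at the general point $p$. Hence $h^1(F\otimes\xi)=0$ and $\chi(F\otimes\xi)\geq\rk F$. This gives $\mu(F)\geq h-j>h-r$, a contradiction.

The pairs $(T,E)$ form a bounded family. So the number of components of $\Theta$ and their degrees for the theta polarization are bounded. We now use [GGK, Theorem 1.1]: {\sl if $W$ is an irreducible subvariety of a polarized complex abelian variety $A$, and $\Lambda\subseteq A$ is a subgroup of finite rank, then $W\cap\Lambda$ is covered by at most $c(\dim A,\deg W)^{1+\rk\Lambda}$ translates of abelian subvarieties, each contained in $W$.}

Take for $\Lambda$ the group of divisors of degree $0$ supported on the $p_i$. By independence, each translate contained in $\Theta$ contains at most one element of $\Lambda$. So $\Theta\cap\Lambda$ has bounded cardinality. Finally, a vector $a$ as in the statement has $e=\sum a_i\in[0,h]$ and $ep_1-\sum a_ip_i\in\Theta\cap\Lambda$.\done

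\noindent\textbf{Definition:} We call $X$ a {\sl $D$-chain} if there is an integer function $x$ on the vertices of its dual graph, called the {\sl level}, with minimum $0$ and maximum $L\geq1$, such that:
\begin{itemize}
\item $g_v,k_v\leq D$, and each level has at most $D$ vertices;
\item $1\leq|x(v)-x(v')|\leq D$ for each edge $vv'$;
\item if $D<x(v)<L-D$, the sum of $x(v')-x(v)$ over the edges at $v$ is $0$;
\item the nodes on each $X_v$ are independent points.
\end{itemize}

\begin{prop}\label{chain}
There is $s=s(r,D)$ such that, if $X$ is a $D$-chain and $\mathcal X$ is regular, then the geometric generic fibre satisfies $B(s,g-3r\delta)$.
\end{prop}
\pf All implied constants depend only on $r$ and $D$. Let $E$ be semistable of rank $\leq r$ and slope $\leq g-3r\delta$. It is defined over a finite extension $K$ of $\mathbb C((t))$, whose valuation we normalize by $\val(t)=1$. Put $V=H^0(E)$ and $n=\dim V$. We must show that $n=O(1)$. This is clear when $L$ is bounded, so we assume that $L$ is large.

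There are at most $\delta+1$ components, so
$$\textstyle\sum(g_v-r-k_v)\geq g-r-(r+2)\delta\geq\mu(E)+\delta.$$
We may therefore take a model $\mathcal E$ as in Prop.~\ref{model} with $b_v=g_v-r-k_v$.

\vskip4pt
\textbf{i)} {\sl Norms.} A norm on $V$ is a function of the form $\nu(\sum c_ie_i)=\min(\val c_i+\nu(e_i))$ for some basis $(e_i)$, which is then called orthogonal. We use three standard facts. A minimum of finitely many norms is a norm. Two norms have a common orthogonal basis. Every subspace is spanned by part of an orthogonal basis. (We need these only for norms with rational values. After enlarging $K$ such norms come from lattices, and the facts are the theory of elementary divisors.)

Fix a volume form on $V$, and let $U(\nu)$ be the maximum over all bases of $\sum\nu(e_i)-\val(e_1\wedge\dots\wedge e_n)$. The maximum is attained at every orthogonal basis.

The order of vanishing along $X_v$ is a norm $\nu_v$. Give the edges of the dual graph $G$ length $1$. On an edge $vv'$ choose a basis $(e_i)$ orthogonal for $\nu_v$ and $\nu_{v'}$. Define a norm $\nu_y$ at each point $y$ of the edge by interpolating the values on the $e_i$ linearly. For $0\neq\sigma\in V$, the function $u_\sigma(y)=\nu_y(\sigma)$ is piecewise linear on $G$ and concave on each edge. At a vertex $v$, let $\lambda_p$ be its outgoing slope along the edge of the node $p$, and put $\Delta u_\sigma(v)=\sum_p\lambda_p$.

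Scale $\sigma$ so that $\nu_v(\sigma)=0$. We claim that its reduction satisfies
\begin{equation}\label{red}
\textstyle 0\neq\bar\sigma\in H^0\bigl(X_v,E_v(-\sum_p[\lambda_p]\,p)\bigr).
\end{equation}
The sheaf $\mathcal E$ has depth $2$, so regularity of a section can be checked in codimension $1$. Near $p$ the surface is $zz'=t$, where $z$ is a coordinate on $X_v$. Suppose that $\nu_v(e_i)=0$ and $\nu_{v'}(e_i)=\lambda$. Then $z^{-[\lambda]}e_i$ is regular near $p$, so $\bar e_i$ has order at least $[\lambda]$ at $p$. Now $\bar\sigma$ is a linear combination of some of the $\bar e_i$, and $\lambda_p$ is the least of their slopes. This proves (\ref{red}). It has three consequences.
\begin{itemize}
\item[(A)] Always $\Delta u_\sigma(v)\leq b_v+k_v\leq D$.
\item[(B)] We have $\Delta u_\sigma(v)\leq-1$ unless the vector $([\lambda_p])_p$ lies in a set of cardinality $O(1)$ which does not depend on $\sigma$. Indeed, if $\Delta u_\sigma(v)>-1$ then $\sum[\lambda_p]\geq-k_v$, and we apply Prop.~\ref{bad} to $E_v(k_vp)$ for one node $p$.
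\item[(C)] We have $\Delta u_\sigma(v)\leq-1$ for all $\sigma\neq0$ in a subspace of codimension $O(1)$. Take the sections vanishing at $D$ points which specialize to distinct smooth points of $X$ on $X_v$.
\end{itemize}

We shall also use the minimum principle. Let $\Omega\subseteq G$ be a region with $O(1)$ vertices, bounded by integer levels. A function which is concave on edges and has $\Delta\leq0$ at the vertices of $\Omega$ is at least its minimum on $\partial\Omega$. If only $\Delta\leq D$, the same holds up to $O(1)$. To see this, add the function which is linear on edges, vanishes on $\partial\Omega$ and has $\Delta=-D$.

\vskip4pt
\textbf{ii)} {\sl Concavity for most sections.} Extend $x$ linearly along the edges. For an integer $\tau\in[0,L]$ let $\phi_\tau=\min_{x(y)=\tau}\nu_y$. Put $\ell=D+1$, fix $\tau\in[2\ell,L-2\ell]$, and let $\Omega=\{|x-\tau|<\ell\}$. Define
$$a(\sigma)=\phi_{\tau+\ell}(\sigma)-\phi_{\tau-\ell}(\sigma),\qquad
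\kappa(\sigma)=\phi_\tau(\sigma)-\phi_{\tau-\ell}(\sigma)-\tfrac12a(\sigma),$$
$$\tilde u=u_\sigma-\phi_{\tau-\ell}(\sigma)-a(\sigma)\,\frac{x-\tau+\ell}{2\ell}.$$
Then $\tilde u\geq0$ on $\partial\Omega$, and $\kappa(\sigma)$ is the minimum of $\tilde u$ on level $\tau$. Also $\Delta\tilde u=\Delta u_\sigma$ in $\Omega$. By (A) we have $\tilde u\geq-O(1)$ on $\Omega$, and in particular $\kappa(\sigma)\geq-O(1)$.

Suppose that $\kappa(\sigma)<D^{-2}$. Every edge meeting level $\tau$ lies in $\Omega$. So by concavity $\tilde u(v_0)<D^{-2}$ at some vertex $v_0\in\Omega$. Let $\Omega'$ be the component of $\Omega$ containing $v_0$. Note that each edge at a vertex of $\Omega$ stays in $\overline\Omega$ for a length at least $1/D$.

If $\Delta\tilde u\leq-1$ at all vertices of $\Omega'$, then $\tilde u\geq0$ on $\Omega'$. All slopes at $v_0$ then exceed $-1/D$, so $\Delta\tilde u(v_0)>-1$, which is absurd. Hence $\Delta u_\sigma(v)>-1$ at some vertex $v\in\Omega'$.

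Moreover, the slopes of $\tilde u$ at all vertices of $\Omega'$ are $O(1)$. Indeed, at a vertex where $\tilde u=O(1)$, the slopes are bounded below because $\tilde u\geq-O(1)$ is concave on edges. They are then bounded above by (A). By concavity $\tilde u=O(1)$ at the neighbouring vertices of $\Omega'$, and we proceed inductively from $v_0$.

The slopes of $x$ are nonzero integers. So (B), applied at $v$, confines $a(\sigma)$ to a union of $O(1)$ intervals of length $O(1)$ which do not depend on $\sigma$. Subdividing these and using (C), we conclude as follows. {\sl There are $O(1)$ disjoint intervals $I_j$ of length $\leq D^{-2}$, and a subspace $V'\subseteq V$ of codimension $O(1)$, such that $\kappa(\sigma)\geq D^{-2}$ whenever $a(\sigma)\notin\bigcup I_j$ or $\sigma\in V'$.}

\vskip4pt
\textbf{iii)} {\sl Concavity for the determinant.} Write $U_\tau=U(\phi_\tau)$. Take a basis $(e_i)$ orthogonal for both $\phi_{\tau-\ell}$ and $\phi_{\tau+\ell}$. Let $V_j$ be the span of the $e_i$ with $a(e_i)\in I_j$. Every nonzero $\sigma\in V_j$ has $a(\sigma)\in I_j$. Replace the basis of each $V_j$ by a $\phi_{\tau-\ell}$-orthogonal one containing a basis of $V_j\cap V'$.

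The new basis $(e'_i)$ of $V$ is orthogonal for $\phi_{\tau-\ell}$, and $\kappa(e'_i)\geq D^{-2}$ for all but $O(1)$ indices. We have
$$U_{\tau+\ell}-U_{\tau-\ell}=\sum a(e_i)\leq\sum a(e'_i)+nD^{-2},$$
$$U_\tau-U_{\tau-\ell}\geq\sum\bigl(\kappa(e'_i)+\tfrac12a(e'_i)\bigr).$$
Therefore $2U_\tau-U_{\tau-\ell}-U_{\tau+\ell}\geq nD^{-2}-O(1)$. Summing over $\tau=2\ell,3\ell,\dots,J\ell$, where $J=[L/\ell]-2$, we obtain
$$(J-1)\bigl(nD^{-2}-O(1)\bigr)\leq(U_{2\ell}-U_\ell)+(U_{J\ell}-U_{(J+1)\ell}).$$
The minimum principle on $\{x<2\ell\}$ and on $\{x>J\ell\}$ gives $\phi_\ell\geq\phi_{2\ell}-O(1)$ and $\phi_{(J+1)\ell}\geq\phi_{J\ell}-O(1)$. So the right hand side is at most $O(n)$. Since $J$ is large, $n=O(1)$.\done

\section{Chains with a bounded number of moduli}

We now build chains in $\PP^r$ in which each curve is determined, up to finitely many choices, by the earlier curves it meets. The obstructions of some components cancel the smoothing parameters of the nodes.

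\begin{prop}\label{build}
Let $r\geq4$ and $k'\geq2$. Let $Y$ be a $k$-tight curve with $h^1(N_Y)=k+k'$, and let $T$ be a regular $k'$-tight curve. There are constants $D,N$ and, for all large $L$, a $D$-chain $X_L$ in $\PP^r$ which contains a deformation of $Y$ and satisfies (S1) and (S2). When $L$ increases by one, the number of nodes increases by $N(k+k')$, the genus increases by $N(g(Y)+g(T)+k+k'-2)$, and $\chi(N_{X_L})$ does not change.
\end{prop}
\pf \textbf{i)} {\sl The graph.} Put $w=3^{k+1}$ and $s_j=w-3^j$ for $1\leq j\leq k$. Choose nonzero integers $e_1,\dots,e_{k'}$ with sum $0$. Let $\Pi$ be a finite group of order $N$, with elements $\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_{k'}$. We form a graph with vertices $Y_{i,\pi}$ and $T_{i,\pi}$ of level $i$, for $i\in\mathbb Z$ and $\pi\in\Pi$. We join $Y_{i,\pi}$ to each $Y_{i+s_j,\pi\alpha_j}$, and $T_{i,\pi}$ to each $Y_{i+e_j,\pi\beta_j}$.

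Thus a $Y$-vertex has $k$ {\sl left} edges, $k$ {\sl right} edges and $k'$ {\sl $T$-edges}. At every vertex the differences of levels sum to $0$. A cycle gives a nontrivial relation among the $\alpha_j,\beta_j$. Free groups are residually finite, so we can make the girth exceed any given function of $k$ and $k'$.

The $Y$-vertices with level in $[i,i+w]$ span a forest, in which each vertex has at most $k$ neighbours. To see this, label a vertex by the distance from its level to the nearer end of the interval. The labels at the ends of an edge add up to some $3^j\leq w/3$, and no vertex has both a left and a right edge inside the interval. A vertex with maximal label $a$ on a cycle would give two different powers of $3$ in $[a,2a]$, which is impossible.

\vskip4pt
\textbf{ii)} {\sl Configurations on forests.} For a vertex $v$ of type $Y$ or $T$, let $\mathcal H_v$ be the open set of tight curves in the component of the Hilbert scheme containing $Y$ or $T$. Put $m_v=k$ or $k'$ accordingly.

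Let $A$ be a finite set of vertices spanning a forest. Let $\Conf(A)$ parametrize curves $C_v\in\mathcal H_v$ for $v\in A$, together with a point of $C_v\cap C_{v'}$ for each edge $vv'$. By homogeneity, the universal curve over $\mathcal H_v$ is a locally trivial bundle over $\PP^r$ with irreducible fibre. Adding one leaf at a time, we see that $\Conf(A)$ is irreducible of dimension $(r-2)(\sum m_v-\#\mbox{edges})$.

All these varieties are defined over $\overline{\mathbb Q}$. We call a complex point {\sl generic} if it lies in no proper subvariety defined over $\overline{\mathbb Q}$.

The branches of the forest at $v$ can be moved by independent projectivities. So in a generic configuration, the curve $C_v$ together with the directions of its neighbours is generic. Suppose that $v$ has $j\leq m_v$ neighbours in $A$. The tangent space to the fibre of $\Conf(A)\to\Conf(A\setminus v)$ is the kernel of $H^0(N_v)\to\bigoplus N_{v,p}/u$. By Prop.~\ref{tight}(i) it has dimension $(r-2)(m_v-j)$, so the map is dominant. This proves:
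\begin{itemize}
\item[$(*)$] If $j\leq m_v$, a generic configuration on $A$ restricts to a generic one on $A\setminus v$. If $j=m_v$, a generic configuration on $A\setminus v$ extends to $A$, and every extension is generic.
\end{itemize}

\textbf{iii)} {\sl The infinite configuration.} Let $W_i$ be the set of $Y$-vertices with level in $[i,i+w)$. Start from a generic configuration on $W_0$. By $(*)$ it extends to the vertices of level $w$, and the result is generic on $W_1$. Continuing, we attach curves to all $Y$-vertices of level $\geq0$, generically on each $W_i$.

Let $v$ be any vertex of sufficiently large level. Consider the $Y$-vertices at distance $\leq2$ from $v$, and let $i$ be their lowest level. Let $A$ be the smallest set which contains them and contains the left neighbours of each of its vertices of level $\geq i+w$. The size of $A$ is bounded in terms of $k$ and $k'$. So if the girth is large, $A$ together with any $k'$ further vertices spans a forest.

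By $(*)$ our configuration is generic on $A\cap W_i$. Add the other vertices of $A$ in order of increasing level. Each has exactly $k$ earlier neighbours, so the configuration is generic on $A$.

If $v$ is a $T$-vertex, we use $(*)$ for $A\cup v$ to choose the curve $C_v$ and its $k'$ points. Once these choices are made, let $v$ be a $Y$-vertex and add its $T$-neighbours to $A$. By $(*)$ the configuration is still generic. We conclude that {\sl for every vertex $v$ of level at least some $n_0$, the curve $C_v$ with all its directions is generic.} In particular its marked points are distinct and independent.

\vskip4pt
\textbf{iv)} {\sl The chain.} Keep the vertices with level in $[n_0,n_0+L]$ and glue their curves along the edges between them. Some edges join a retained $Y$-vertex to a discarded vertex of lower level. Through all the corresponding points, with the corresponding directions, we pass a single rational curve $R_-$. We take it general of fixed large degree, so that it is unramified and sections of $N_{R_-}$ take arbitrary values at these points. We define $R_+$ in the same way at the other end, and we give $R_-$ and $R_+$ the levels $n_0-1$ and $n_0+L+1$.

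The resulting curve $X_L$ is connected, since left edges lead from any $Y$-vertex to $R_-$. After shifting the levels it is a $D$-chain, with $D$ independent of $L$. The changes in the genus and in the number of nodes are clear. The change in $\chi$ is $N$ times
$$\bigl((r-2)k-(k+k')\bigr)+(r-2)k'-(r-3)(k+k')=0.$$

For (S1), list first the $Y$-vertices by level, then the $T$-vertices, then $R_\pm$, and use Prop.~\ref{tight}(i).

For (S2), suppose that $(\psi_v)$ is annihilated by all nodes except possibly one node $e$. We have $\psi_v=0$ unless $v$ is a $Y$-vertex. For a $Y$-vertex, $H^0(K_{C_v}\otimes N_v^\vee)$ has dimension $k+k'$. So $\psi_v=0$ as soon as it vanishes on $k+k'$ of the generic directions of $C_v$. Let $\lambda$ be the level of a $Y$-vertex on $e$. Using left edges and $T$-edges, upward induction gives $\psi_v=0$ at all levels $<\lambda$. Using right edges and $T$-edges, downward induction gives $\psi_v=0$ at all levels $>\lambda$. At level $\lambda$, each $\psi_v$ now vanishes on at least $2k+k'-1$ directions, so it is zero.\done

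\begin{prop}\label{good}
Let $r\geq3$ and $\eta>0$. There are constants $s\geq2$ and $c$ with the following property. Suppose that $g\geq c$ and $\chi(d,g)\geq c$, and if $r=3$ suppose also that $\chi(d,g)\geq\eta g$. Then $\Hilb_{d,g,r}$ has a regular component whose general curve satisfies $A(rs+1)$ and $B(s,g-[\eta g])$.
\end{prop}
\pf Let $r\geq4$. We use Prop.~\ref{build} twice. First take $Y$ from Prop.~\ref{tight}(iii), and $T$ from Prop.~\ref{tight}(ii) applied to a rational normal curve. We obtain regular nondegenerate curves of unbounded genus with a fixed value $\chi_0$ of $\chi(N)$.

Next choose a new $Y$ with $k'\geq k_0(\chi_0)$. By Prop.~\ref{tight}(ii) there are now regular $k'$-tight curves $T$ of arbitrarily large genus. We fix one of genus so large that the chains $X_L$ satisfy $3r\delta(X_L)\leq\eta g(X_L)/2$ for all large $L$.

If $r=3$, take instead a regular curve $T$ with $g(T)/\deg T$ large [Pa]. Let $X_L$ be a linear chain of $L$ projective translates of $T$, joined at very general points. It satisfies (S1) and (S2). For a suitable $T$, both $3r\delta(X_L)$ and $\chi(N_{X_L})=4\deg X_L$ are at most $\eta g(X_L)/2$.

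In both cases let $s\geq2$ be given by Prop.~\ref{chain}. For a given $g$, choose $L$ maximal with $g(X_L)\leq g$. Smooth $X_L$ and attach a bounded number of chords to reach genus $g$. If $g$ is large, we obtain a regular curve satisfying $B(s,g-[\eta g])$. If $c$ is large, its degree is at most $d-r(rs+1)$. Attach lines to reach degree $d$ and apply Prop.~\ref{lines}.\done

\section{The gonality of curves in $\PP^r$}

By a {\sl projection} we mean a map $C\to\PP^1$, or the corresponding base-point-free pencil, given by two linear forms on $\PP^r$.

\begin{thm}
Let $\beta\geq s\geq2$ be integers and let $d>8rs$. Suppose that the general curve $C$ of a regular component $\mathcal H$ of $\Hilb_{d,g,r}$ satisfies $A(rs+1)$ and $B(s,g-\beta)$. Then every nonconstant map $f:C\to\PP^1$ of degree $k$, with $k\leq3d/2$ and $k<g/2-2r\beta$, is a projection.
\end{thm}
\pf Suppose not. Then there is an irreducible family $\mathcal F$ of pairs $(C,f)$, \'etale over $\mathcal H$, in which $f$ has degree $k$ and is not a projection. We may assume that all its curves satisfy the two hypotheses. Let $N_f$ be the normal bundle of the graph of $f$ in $\PP^r\times\PP^1$. It has rank $r$ and sits in an exact sequence
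$$0\to f^*T_{\PP^1}\to N_f\to N_C\to0.$$
The tangent space $V\subseteq H^0(N_f)$ of $\mathcal F$ maps isomorphically onto $H^0(N_C)$. Hence
$$h^1(N_f)=h^1(f^*T_{\PP^1})\geq g-1-2k>3r\beta.$$

Suppose that $V$ maps onto the sum of the fibres of $N_f$ at $s+1$ points. Then every quotient bundle $Q$ of $N_f$ has $h^0(Q)>s\rk Q$, so $\mu_{\min}(N_f)>g-\beta$. Thus $\mu_{\max}(K_C\otimes N_f^\vee)\leq g+\beta$, and (\ref{twist}) gives $h^1(N_f)\leq r(s+2\beta)\leq3r\beta$. This is a contradiction.

So there is $j\leq s$ such that, for general $(C,f)$, the space $V$ maps onto the fibres at $j$ general points but at no $j+1$ points. Fix $j$ general points on a general graph. Near this graph, the members of $\mathcal F$ through these points form a smooth irreducible family $\mathcal F'$ of codimension $rj$. Its tangent space $V'$ generates no fibre of $N_f$. Therefore the graphs in $\mathcal F'$ sweep out a variety $M_0\subseteq\PP^r\times\PP^1$ of dimension at most $r$.

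On the other hand, $V'$ generates a subsheaf of $N_C$ of colength at most $rs$. Otherwise $V'$ would map to zero in a quotient of $N_C$ of length $rs+1$. But $H^0(N_C)$ maps onto such a quotient by $A(rs+1)$, and $V'$ has codimension $\leq rs$. In particular $M_0$ dominates $\PP^r$.

Let $M$ be a resolution of $M_0$, with generically finite map $\pi:M\to\PP^r$. Put $H=\pi^*\OO(1)$, and let $R\sim K_M+(r+1)H$ be the ramification divisor. The rational map from the universal curve over $\mathcal F'$ to $M$ is defined in codimension $1$, hence along a general member $C$. The image of $T_M|_C\to N_C$ has colength $R\cdot C$, and it contains the subsheaf generated by $V'$. So
\begin{equation}\label{ram}
R\cdot C\leq rs.
\end{equation}
Since $C$ moves in a covering family, it meets every effective divisor of $M$ nonnegatively.

If $\deg\pi\geq2$, then $K_M+rH$ is effective. When $r=1$ this follows from Riemann-Roch. In general we restrict to the preimage of a general hyperplane, use induction on $r$, and lift a section by the Kawamata-Viehweg vanishing $H^1(K_M+(r-1)H)=0$. It would follow that $R\cdot C\geq H\cdot C=d$, contradicting (\ref{ram}). Thus $\pi$ is birational.

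The map $M\to\PP^1$ is therefore given by two coprime forms $P,Q$ of some degree $n\geq1$. Its fibres have class $nH-F$, where $F$ is effective and $\pi$-exceptional. The hypersurface $P=0$ has multiplicity $\leq n$ everywhere, so its log canonical threshold is at least $1/n$ [La, Proposition 9.5.13]. Hence for each exceptional prime divisor $S$ we have
$$\operatorname{ord}_SF\leq\operatorname{ord}_SP\leq n(\operatorname{ord}_SR+1)\leq2n\operatorname{ord}_SR.$$
By (\ref{ram}) we get $k=(nH-F)\cdot C\geq n(d-2rs)>3nd/4$. So $n=1$, and the general member of $\mathcal F'$ is a projection. This is a contradiction.\done

Theorem 3 says nothing about pencils of degree close to $g/2$. To remove these we need to bound the dimensions of families of pencils. We start with a variant of the argument in [FHL].

\begin{prop}\label{complete}
An irreducible projective subvariety $W\subseteq G^1_k(C)$ consisting of base-point-free pencils has dimension at most $1$.
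\end{prop}
\pf Let $\mathcal V\to\mathcal L$ be the universal pencil on $W\times C$. We normalize the Poincar\'e bundle so that $c_1(\mathcal L)=k\zeta+\alpha$. Here $\zeta$ is the class of a point of $C$, the class $\alpha$ has K\"unneth type $(1,1)$, and $\alpha^2=-2\zeta\theta$ [ACGH, VIII.2]. Since $\mathcal V\to\mathcal L$ is onto,
$$0=c_2(\mathcal V^\vee\otimes\mathcal L)=c_2(\mathcal V)-c_1(\mathcal V)(k\zeta+\alpha)-2\zeta\theta.$$
Taking K\"unneth components gives $kc_1(\mathcal V)=-2\theta$ and $c_1(\mathcal V)\alpha=0$. So $\theta\alpha^2=0$, that is, $\theta^2=0$ on $W$. But $-c_1(\mathcal V)$ is ample relative to $\Pic^k(C)$, so the first relation shows that $\theta$ is ample on $W$.\done

\begin{prop}\label{dim}
There is a constant $c_r$ with the following property. Let $C$ be as in Theorem 3, let $c_r\beta\leq m\leq d/2$, and put $k=\gamma(d+m,g+m)-1$. Then $\dim G^1_k(C)<m$.
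\end{prop}
\pf Implied constants depend only on $r$. By (\ref{twist}), every line bundle $A$ on $C$ satisfies
\begin{equation}\label{line}
h^0(A)\leq\max(\deg A-g,0)+2\beta.
\end{equation}
Let $k_0\leq k$, and let $W$ be a component of the locus of base-point-free pencils in $G^1_{k_0}(C)$. We must show that $\dim W+k-k_0<m$. Let $A$ be the line bundle of a general pencil in $W$. The tangent space to $G^1_{k_0}(C)$ at this pencil has dimension
$$h^0(2A)-3=2k_0-g-2+h^1(2A).$$

If the pencil is a projection, Prop.~\ref{lines} gives $\dim W+k-k_0\leq k-d+2r-2<m$. If $h^1(2A)=0$, then $\dim W+k-k_0\leq2k-g-2<m$. So assume that neither holds, and put
$$y=k_0-g/2,\qquad y_0=\max(g/2-d,0).$$
Theorem 3 gives $y\geq-2r\beta$, and then (\ref{line}) gives $\dim W\leq2y+O(\beta)$. We claim that also
\begin{equation}\label{fhl}
\dim W\leq\max(y,y_0)+O(\beta).
\end{equation}
The two bounds together give $\dim W\leq y+y_0/2+O(\beta)$. Now $k-k_0+y=k-g/2$ is at most $(m+1)/2$, and it is also at most $m-y_0$. Averaging these, we obtain $\dim W+k-k_0\leq3m/4+O(\beta)$. This is less than $m$ when $c_r$ is large.

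It remains to prove (\ref{fhl}). Consider the projective variety of pairs consisting of a pencil $(A',V')\in G^1_{k_0}(C)$ and a divisor $E\in|K_C-2A'|$. It has an irreducible closed subset $Z_0$ dominating $W$. We construct irreducible closed subsets $Z_0\supset Z_1\supset\cdots$, each of codimension at most $1$ in the previous one.

Write the general pencil in $Z_i$ as $\mathfrak l+B$, where $\mathfrak l$ is base-point-free with line bundle $A_0$. Let $Z'_i$ be the closure of the family of triples $(\mathfrak l,B,E)$. It is finite over $Z_i$. Let $W_i$ be the closure of the family of the pencils $\mathfrak l$. We stop if $\dim W_i\leq1$ or if the general $\mathfrak l$ is a projection.

Otherwise, by Prop.~\ref{complete}, the locus in $Z'_i\times C$ where $\mathfrak l$ has a base point is nonempty. It is the zero locus of a section of a rank $2$ bundle, and it is finite over $Z'_i$. So the image $Z_{i+1}\subseteq Z_i$ of one of its components has codimension at most $1$. The degree of $B$ is larger on $Z_{i+1}$ than on $Z_i$.

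While $\mathfrak l$ is not a projection, Theorem 3 gives $\deg B\leq y+2r\beta$. So we stop at some $i\leq y+O(\beta)$, and $\dim W\leq i+\dim Z_i$. At that stage $\dim W_i\leq2r-2$.

For fixed $\mathfrak l$, the map $(B,E)\mapsto2B+E\in|K_C-2A_0|$ is finite. The derivative of a family of sections of the form $s_B^2s_E$ vanishes on $B$. Hence the general fibre of $Z'_i\to W_i$ has dimension at most $h^0(K_C-2A_0-B)$.

If $\mathfrak l$ is not a projection, this line bundle has degree at most $g+4r\beta$. If $\mathfrak l$ is a projection, then $\deg A_0\geq d-2r+2$, and the degree is
$$2g-2-k_0-\deg A_0\leq g+y_0-y+2r.$$
In both cases (\ref{line}) gives $\dim Z_i\leq\max(y_0-y,0)+O(\beta)$, and (\ref{fhl}) follows.\done

The last ingredient is the effect of identifying two general points (cf. [Ap]). As usual, a variety of negative dimension is empty.

\begin{prop}\label{chord}
Let $C'$ be a general deformation of the union of a regular nondegenerate curve $C$ and a general chord $\overline{pq}$. Then $\dim G^1_k(C')\leq\dim G^1_k(C)-1$.
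\end{prop}
\pf The curve $C'$ specializes to $X=C/(p\sim q)$. By properness of the compactified Jacobian [AK], it suffices to bound the dimension of the family of pairs $(A,V)$, where $A$ is torsion-free of rank $1$ and degree $k$ on $X$, and $V\subseteq H^0(A)$ has dimension $2$.

The pairs with $A$ not locally free correspond to $G^1_{k-1}(C)$. Those with $A$ locally free and a base point at the node depend on at most $\dim G^1_{k-2}(C)+1$ parameters. Adding base points shows that both families obey the bound. The remaining pairs are determined by their pull-backs to $C$, which have $p$ and $q$ in one fibre. Since $p$ and $q$ are general, this is a proper condition on every component of $G^1_k(C)$.\done

\noindent{\sl Proof of Theorem 1: } We take $c$ large. In all three cases $g$ and $d$ are then large, and $g\leq Kd$ for a constant $K=K(r,\epsilon)$. Castelnuovo's virtual number of $(2r-2)$-secant $(r-2)$-planes (cf. [ACGH, VIII.4]) is
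$$\sum_{i=0}^{r-1}\frac{(-1)^i}{r-i}\binom{d-r-i+1}{r-1-i}\binom{d-r-i}{r-1-i}\binom gi=\frac{d^{2r-2}}{r!\,(r-1)!}+O(d^{2r-3}).$$
It is nonzero, so such planes exist. Hence $\gon(C)\leq\gamma(d,g)$ for every smooth nondegenerate curve of degree $d$ and genus $g$, and only the lower bounds remain.

\vskip4pt
\textbf{i)} We begin with (b), where $(r+1)d\geq\chi(d,g)\geq\epsilon g$. Choose $\eta>0$ small in terms of $r$ and $\epsilon$, and let $m=[c_r\eta g]+1$. Then $m\leq(d-m)/2$ and
$$\chi(d-m,g-m)=\chi(d,g)-4m\geq\epsilon g/2.$$
Prop.~\ref{good} gives a curve $C_0$ of degree $d-m$ and genus $g-m$ to which Theorem 3 applies, with $\beta=[\eta(g-m)]$. By Prop.~\ref{dim}, $\dim G^1_k(C_0)<m$ for $k=\gamma(d,g)-1$. Attach $m$ general chords, deforming after each one. A general chord meets the curve only twice, so all these curves are embedded. By Prop.~\ref{chord} the resulting regular curve of degree $d$ and genus $g$ has no $\mathfrak g^1_k$.

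\vskip4pt
\textbf{ii)} Now let $r\geq4$ and $\rho\geq-3g+c$. We apply Prop.~\ref{good} to $(d,g)$ itself. By Theorem 3 and Prop.~\ref{lines}, the general curve of the component satisfies
\begin{equation}\label{low}
\gon(C)\geq\min\bigl(d-2r+2,\ (1/2-2r\eta)g\bigr).
\end{equation}
If $r\geq7$, then $\chi(d,g)\geq c$ forces $d-2r+2\geq g/2$. Taking $2r\eta=\epsilon$ proves (c).

\vskip4pt
\textbf{iii)} For (a) take $2r\eta=1/20$. If $d\leq9g/20$, then (\ref{low}) gives $\gon(C)\geq d-2r+2$. If $d>9g/20$, then $\chi(d,g)\geq(69-11r)g/20\geq3g/20$, and we apply (b) with $\epsilon=1/10$.\done

\noindent\textbf{Remark:} For $r\geq7$ the expected gonality is $[(g+3)/2]$ throughout the range of (c). The loss $3r\delta$ in Prop.~\ref{chain} is a small but fixed fraction of $g$, and the chords that compensate for it add $4m$ moduli. This is why the argument does not prove (a) for $r\geq7$.

\section{Components of Brill-Noether loci}

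We now prove Theorem 2. Choose $\eta$ such that $(2+\epsilon)(1/2-2r\eta)>1$, and let $C$ be a general curve in the component $\mathcal H$ given by Prop.~\ref{good}. By Theorem 3, every base-point-free pencil of degree $\leq d$ on $C$ is a projection. Prop.~\ref{lines} and Castelnuovo's formula then give the statements about the gonality and the pencils computing it.

Let $(A,V)$ be the base-point-free part of any $\mathfrak g^r_d$ on $C$. A general pencil in $V$ is a projection. So $A=\OO_C(1)(-Z)$, where $Z$ is the divisor cut on $C$ by the centre of the projection. We have $\deg Z\leq2r-2<\gon(C)$, so $Z$ does not move and is the same for all these pencils. Hence $s_ZV$ is contained in the space of linear forms on $\PP^r$. Both spaces have dimension $r+1$, so they are equal and $Z=0$. Thus the hyperplane series is the only $\mathfrak g^r_d$ on $C$.

The universal variety of $\mathfrak g^r_d$'s is proper over the moduli of curves. So every component of $\mathcal M^r_{g,d}$ through $[C]$ comes from deformations of this series. Since the Hilbert scheme is smooth at $C$, there is only one such component, namely the closure of the image of $\mathcal H$. By uniqueness of the series, its dimension is $\chi(d,g)-\dim PGL_{r+1}=3g-3+\rho$.\done

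{\footnotesize
\begin{thebibliography}{[ACGH]}
\bibitem[AK]{AK} A. Altman, S. Kleiman, {\em Compactifying the Picard scheme,} Adv. Math. 35 (1980), 50--112.
\bibitem[Ap]{Ap} M. Aprodu, {\em Remarks on syzygies of $d$-gonal curves,} Math. Res. Lett. 12 (2005), 387--400.
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\em Geometry of algebraic curves I,} Springer, 1985.
\bibitem[AHK]{AHK} A. Auel, R. Haburcak, A. L. Knutsen, {\em Distinguishing Brill-Noether loci,} arXiv:2406.19993.
\bibitem[Bak]{Bak} M. Baker, {\em Specialization of linear systems from curves to graphs,} Algebra Number Theory 2 (2008), 613--653.
\bibitem[Ba]{Ba} E. Ballico, {\em Nodal curves and components of the Hilbert scheme of curves in $\PP^r$ with the expected number of moduli,} arXiv:1304.5840.
\bibitem[Fa]{Fa} G. Farkas, {\em Brill-Noether loci and the gonality stratification of $\mathcal M_g$,} J. reine angew. Math. 539 (2001), 185--200.
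\bibitem[FHL]{FHL} W. Fulton, J. Harris, R. Lazarsfeld, {\em Excess linear series on an algebraic curve,} Proc. AMS 92 (1984), 320--322.
\bibitem[GGK]{GGK} Z. Gao, T. Ge, L. K\"uhne, {\em The uniform Mordell-Lang conjecture,} arXiv:2105.15085.
\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, {\em Families of rationally connected varieties,} J. Amer. Math. Soc. 16 (2003), 57--67.
\bibitem[HH]{HH} R. Hartshorne, A. Hirschowitz, {\em Smoothing algebraic space curves,} in: Lecture Notes in Math. 1124, Springer, 1985, 98--131.
\bibitem[HS]{HS} R. Hartshorne, E. Schlesinger, {\em Gonality of a general ACM curve in $\PP^3$,} arXiv:0812.1634.
\bibitem[HLU]{HLU} J. Hotchkiss, C. C. Lau, B. Ullery, {\em The gonality of complete intersection curves,} arXiv:1706.08169.
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, {\em The geometry of moduli spaces of sheaves,} 2nd ed., Cambridge University Press, 2010.
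\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in algebraic geometry II,} Springer, 2004.
\bibitem[LRT]{LRT} B. Lehmann, E. Riedl, S. Tanimoto, {\em Non-free sections of Fano fibrations,} arXiv:2301.01695.
\bibitem[Lo]{Lo} A. F. Lopez, {\em On the existence of components of the Hilbert scheme with the expected number of moduli II,} Comm. Algebra 27 (1999), 3485--3493.
\bibitem[Pa]{Pa} G. Pareschi, {\em Components of the Hilbert scheme of smooth space curves with the expected number of moduli,} Manuscripta Math. 63 (1989), 1--16.
\bibitem[Pf]{Pf} N. Pflueger, {\em Linear series with $\rho<0$ via thrifty lego-building,} arXiv:2201.08869.
\bibitem[Ra]{Ra} R. Rado, {\em A theorem on independence relations,} Quart. J. Math. 13 (1942), 83--89.
\bibitem[Sa]{Sa} G. Sacchiero, {\em Fibrati normali di curve razionali dello spazio proiettivo,} Ann. Univ. Ferrara 26 (1980), 33--40.
\bibitem[Se]{Se} E. Sernesi, {\em On the existence of certain families of curves,} Invent. Math. 75 (1984), 25--57.
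\end{thebibliography}}
\end{document}
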